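\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{conj}{Conjecture}

\def\AAA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\bd{\mathbf{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Partial zeta functions of exponentially large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial zeta function of an affine variety over a finite field counts
the points whose coordinates lie in extensions of prescribed degrees
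$d_1,\dots,d_n$. Wan conjectured that for a fixed variety, its total degree
is bounded by a polynomial in $d=\lcm(d_1,\dots,d_n)$. We disprove this over
every finite field. We also exhibit a fixed smooth hypersurface in
characteristic $p$ for which the total degree is at least $p^d$ for
infinitely many $d$, so that the known exponential upper bound is sharp
except for its base. The conjecture holds in two variables and fails in
three.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{How large can a partial zeta function be?}

Let $X$ be a closed subvariety of $\AAA^n$ over a finite field $\FF_q$ of
characteristic $p$. In counting the points of $X$, one usually takes all
coordinates from the same field. Wan \cite{wan1} proposed giving each
coordinate its own field: for a tuple $\bd=(d_1,\dots,d_n)$ of positive
integers, put
\[
N_{\bd}(X,k)=\#\{(x_1,\dots,x_n)\in X(\overline{\FF}_q):
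x_i\in\FF_{q^{kd_i}} \text{ for all } i\},
\]
and define the \emph{partial zeta function}
\[
Z_{\bd}(X,T)=\exp\left(\sum_{k=1}^\infty N_{\bd}(X,k)\frac{T^k}{k}\right).
\]
He later proved that this series is always a rational function
\cite{wan2}. Write $\tau_{\bd}(X)$ for its \emph{total degree}, the sum of
the degrees of its numerator and denominator in lowest terms. This is the
number of terms in the exact formula for $N_{\bd}(X,k)$, and so it supplies
the constant in the estimates one gets by bounding the zeros and poles.
Putting $d=\lcm(d_1,\dots,d_n)$, Wan made the following prediction in 2003
\cite[Conjecture~1.5]{wan2}; see also \cite[Question~2.5]{fw2}.

\begin{conj}[Wan]
For each $X$ there are constants $c_1,c_2$ such that
$\tau_{\bd}(X)\leq c_1d^{c_2}$ for all $\bd$.
\end{conj}

Our aim is to show that this is false, and to find the correct order of
growth. We prove the following statements over every finite field.
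\begin{itemize}
\item
The conjecture holds for $n\leq 2$ (Proposition~\ref{prop:plane}) and fails
for $n=3$ (Theorem~\ref{thm:surface}). For odd $p$, the surface
\[
z^2=(y-x)(y-x^p)
\]
has $\tau_{\bd}\geq p^{\sqrt{d/3}}$ for infinitely many $\bd$.
\item
There is a smooth hypersurface in $\AAA^{15}$, defined over $\FF_p$, with
\[
\tau_{\bd}\geq p^d
\]
for infinitely many $\bd$ (Theorem~\ref{thm:main}). This is our main result.
Every $X$ satisfies an upper bound $\tau_{\bd}(X)\leq C^d$ with $C=C(X)$, so
the worst-case growth is exactly exponential.
\item
The conjecture cannot be saved by taking $p$ large compared with the degree
of $X$. There is one hypersurface in $\AAA^6$ over $\ZZ$ whose reduction
violates it in every odd characteristic (Theorem~\ref{thm:integral}).
\end{itemize}

\subsection{Earlier bounds}

For $\bd=(1,\dots,1)$, rationality is Dwork's theorem \cite{dwork}. When
$d_1\mid d_2\mid\cdots\mid d_n$, Wan \cite{wan1} deduced it by fibering $X$
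repeatedly and applying Adams operations to the relative cohomology. The
general case \cite{wan2} uses a construction of Faltings, which expresses
$N_{\bd}(X,k)$ as a twisted point count on a variety in
$d_1+\cdots+d_n$ variables. Haessig \cite{haessig} has recently developed a
$p$-adic version of this construction for toric exponential sums.

The two methods lead to very different bounds. Combining the construction
of Faltings with Katz's estimates for Betti numbers \cite{katz}, Fu and Wan
\cite{fw1} obtained a general bound for the total degree which is of
exponential size in $d$; the estimates for Betti numbers have since been
sharpened by Wan and Zhang \cite{wz}. On the other hand, for
\emph{moment zeta functions}, where each $d_i$ equals $1$ or $d$, Fu and Wan
\cite{fw2} proved a polynomial bound. In that case nearly all of the
cohomology may cancel out of the zeta function, and the conjecture asserts
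that such cancellation always takes place. Bertram, Deng, Haessig and Li
\cite{bdhl} gave further evidence by computing the partial zeta functions
of hyperplanes and of the curves $y=x^m$, whose total degrees turn out to be
bounded. We know of no earlier superpolynomial lower bound.

\subsection{The method}

Because of this cancellation, it is of no use to show that some cohomology
space is large. We work with the point counts instead. If, after removing
explicit main terms, $N_{\bd}(X,k)$ has order of magnitude $q^{ek}$ as
$k\to\infty$, then the coefficient of $q^{ek}$ is a lower bound for the total
degree. We will arrange for this coefficient to count the elements of a
large finite set.

Let $K=\FF_{q^k}$, and let $x$ and $y$ run over the extensions of $K$ of
coprime degrees $a$ and $b$. Taking the norm of $y-x$ evaluates at $y$ the
characteristic polynomial of $x$ over $K$. Thus an equation of fixed degree
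gives access to polynomials of degree $a$, and a character sum over $y$ can
tell whether two of these are equal. (Using Weil's bound to detect such
coincidences is a familiar device; see \cite{fkm} for a general account.)
By comparing $x$ with $x^p$, we single out the elements of $\FF_{p^a}$.
There are $p^a$ of these, which is already enough to refute the conjecture.

To get from $p^a$ to $p^d$, where $d=ab$, we use the elements just found as
coefficients in a further equation. They allow us to name a normal basis of
$\FF_{p^d}$, which the $p$-th power map permutes in a cycle of length $d$.
Adding a term of rank one shortens this cycle to length $d-1$. When $k$ is
divisible by $d-1$, the modified map has $p^{d-1}$ fixed points. The
shortening matters because our method of naming the basis requires $k$ to
be prime to $d$.

\subsection{What remains open}

For the surface, and for the example over $\ZZ$, our lower bounds are
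exponential only in $\sqrt d$. We do not know whether growth exponential in
$d$ occurs in either setting, and we have not tried to minimize the number
of variables in Theorem~\ref{thm:main}. Also, our varieties are chosen so
that square root cancellation fails. The method gives no information about
varieties satisfying a nondegeneracy condition strong enough to restore it.

\subsection{Plan of the paper}

Chapter~\ref{sec:degree} contains the criterion behind all of our lower
bounds, followed by the upper bounds against which they are to be measured.

Chapter~\ref{sec:conj} introduces the character sums which recognize Galois
conjugates, and applies them to surfaces.

Chapter~\ref{sec:exp} proves the main theorem.

Chapter~\ref{sec:integral}, which is independent of Chapter~\ref{sec:exp},
gives the example over $\ZZ$.

\section{Estimating the total degree}
\label{sec:degree}

We fix some notation for the whole paper. Write $q=p^f$. For a positive
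integer $k$, put
\[
Q=q^k,\qquad K=\FF_Q,\qquad K_m=\FF_{Q^m},
\]
and let $\sigma$ be the automorphism $x\mapsto x^Q$ of $\overline{\FF}_q$.
The symbols $O$ and $o$ refer to the limit $k\to\infty$ with $q$, $X$ and
$\bd$ fixed. They are uniform in any field elements that appear.

By Wan's rationality theorem, there is a unique finite expansion
\[
N_{\bd}(X,k)=\sum_\alpha \mu_\alpha\alpha^k \qquad (k\geq 1),
\]
in which the $\alpha$ are distinct nonzero complex numbers and the
$\mu_\alpha$ are integers. We have
$Z_{\bd}(X,T)=\prod_\alpha(1-\alpha T)^{-\mu_\alpha}$, so
$\tau_{\bd}(X)=\sum_\alpha|\mu_\alpha|$.

\subsection{A lower bound}

\begin{lemma}\label{lem:criterion}
Let $e\geq 0$ be an integer, let $\Pi\in\ZZ[T]$ be divisible by $T^{e+1}$,
and let $c(k)$ be a bounded sequence. If
\[
N_{\bd}(X,k)=\Pi(Q)+(c(k)+o(1))Q^e,
\]
then $\tau_{\bd}(X)\geq\limsup_{k\to\infty}|c(k)|$.
\end{lemma}
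\begin{proof}
Write $N_{\bd}(X,k)-\Pi(q^k)=\sum_\alpha\mu'_\alpha\alpha^k$. By the condition
on $\Pi$, we have $\mu'_\alpha=\mu_\alpha$ whenever $|\alpha|\leq q^e$. The
power series
\[
\sum_{k=1}^\infty \bigl(N_{\bd}(X,k)-\Pi(q^k)\bigr)T^k
=\sum_\alpha\frac{\mu'_\alpha\alpha T}{1-\alpha T}
\]
converges for $|T|<q^{-e}$, so the right side has no pole there. Hence
$\mu'_\alpha=0$ whenever $|\alpha|>q^e$. It follows that
$|N_{\bd}(X,k)-\Pi(Q)|\leq\tau_{\bd}(X)Q^e$ for every $k$.
\end{proof}

\subsection{Two upper bounds}

The results of this section serve only to show that our examples are
optimal. The first is obtained by the argument of Fu and Wan \cite{fw1},
which we recall.

\begin{prop}\label{prop:upper}
If $X\subseteq\AAA^n$ is defined by $r$ equations of degree at most $\delta$,
then $\tau_{\bd}(X)\leq 3(\delta+2)^{(n+r)d}$.
\end{prop}
\begin{proof}
Take variables $x_{ij}$ for $1\leq i\leq n$ and $j\in\ZZ/d_i\ZZ$, and define
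$Y$ by requiring that $(x_{1j},\dots,x_{nj})\in X$ for all $j\in\ZZ/d\ZZ$.
The cyclic shift of the index $j$ is an automorphism $\gamma$ of $Y$, of
finite order, which commutes with Frobenius. The formula of Faltings
\cite[\S2]{wan2} states that for $\ell\neq p$,
\[
N_{\bd}(X,k)=\sum_i(-1)^i
\Tr\bigl(\gamma\circ\Frob^k,\,H^i_c(Y_{\overline{\FF}_q},\QQ_\ell)\bigr).
\]
Thus $\mu_\alpha$ is the alternating sum of the traces of $\gamma$ on the
generalized $\alpha$-eigenspaces of Frobenius, and $\tau_{\bd}(X)$ is at most
the sum of the compactly supported Betti numbers of $Y$. For a variety
defined by $R$ equations of degree at most $\delta$ in $N$ variables, that
sum is at most $3(\delta+2)^{N+R}$ \cite[Theorem~12]{katz}. Here
$N\leq nd$ and $R=rd$.
\end{proof}

The second extends the boundedness found in \cite{bdhl} for $y=x^m$ to all
plane curves.

\begin{prop}\label{prop:plane}
If $n\leq 2$, then $\tau_{\bd}(X)$ is bounded independently of $\bd$.
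\end{prop}
\begin{proof}
Replacing $X$ by $X\times\{0\}$ if necessary, we may take $n=2$. The case
$X=\AAA^2$ being trivial, let $X$ be a proper subvariety defined by equations
of degree at most $\delta$. The union of the vertical and horizontal lines
contained in $X$ has the form $L=(Z_1\times\AAA^1)\cup(\AAA^1\times Z_2)$,
with $Z_1,Z_2$ finite and Galois stable. Putting
$z_i(k)=\#(Z_i\cap K_{d_i})$, we have
\[
N_{\bd}(L,k)=z_1(k)Q^{d_2}+z_2(k)Q^{d_1}-z_1(k)z_2(k).
\]
Since $z_i(k)$ is the sum of the $k$-th powers of $\#Z_i$ roots of unity,
$\tau_{\bd}(L)$ is bounded.

On $X'=X\setminus L$, the fibres of both projections have at most $\delta$
points. Write $\bd=(ga,gb)$ with $a,b$ coprime, and let $(x,y)$ be a point
counted by $N_{\bd}(X',k)$. The degrees of $x$ and $y$ over $K_g$ are coprime,
so all conjugates of $y$ over $K_g$ remain conjugate over $K_g(x)$, and hence
lie in the fibre over $x$. Thus $y$ has degree at most $\delta$ over $K_g$,
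and likewise for $x$. Consequently
\[
N_{\bd}(X',k)=N_{(a',b')}(X',gk),\qquad
a'=\gcd(a,\delta!),\quad b'=\gcd(b,\delta!).
\]
Only finitely many sequences $N_{(a',b')}(X',k)$ arise. Each has the form
$\sum\mu_\alpha\alpha^k$, being the difference of the sequences for $X$ and
$L$. Replacing $k$ by $gk$ does not increase $\sum|\mu_\alpha|$, so the claim
follows.
\end{proof}

\section{Recognizing conjugates}
\label{sec:conj}

From now on, $a$ and $b$ are coprime positive integers and $d=ab$. Thus
$K_a\cap K_b=K$ and $K_d=K_a\otimes_KK_b$. For $x,x'\in K_a$, write
$x\sim x'$ if $x$ and $x'$ are conjugate over $K$. A condition in square
brackets stands for $1$ if it holds and $0$ if not.

When $p$ is odd, $\chi$ denotes the quadratic character of $K_d$, with
$\chi(0)=0$. We regard each additive character $\psi$ of $\FF_p$ as a
character of $K_d$ by composing it with the trace.

\subsection{Two character sums}

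We need two forms of Weil's bound \cite{weil}, \cite[\S3]{deligne} over a
finite field $F$. First, if $\#F$ is odd and $h\in F[Y]$ is not a square in
$\overline F[Y]$, then the sum of the quadratic character of $h(y)$ over
$y\in F$ has absolute value at most $\deg(h)\sqrt{\#F}$. Second, if
$h\in F(Y)$ has $m\geq 1$ poles on $\PP^1(\overline F)$, all simple, then the
sum of a nontrivial additive character of $h(y)$, over the $y\in F$ which
are not poles, has absolute value at most $2m\sqrt{\#F}$.

\begin{lemma}\label{lem:test}
Let $x,x'\in K_a$.
\begin{enumerate}
\item[(a)] If $p$ and $a$ are odd, then
\[
\sum_{y\in K_b}\chi\bigl((y-x)(y-x')\bigr)=[x\sim x']\,Q^b+O(Q^{b/2}).
\]
\item[(b)] If $p\nmid a$ and $\psi$ is nontrivial, then
\[
\sum_{y\in K_b\setminus\{x,x'\}}\psi\left(\frac1{y-x}-\frac1{y-x'}\right)
=[x\sim x']\,Q^b+O(Q^{b/2}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P_x(Y)=\prod_{j=0}^{a-1}(Y-\sigma^jx)\in K[Y]$. The roots of $P_x$ are
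the conjugates of $x$, and their common multiplicity divides $a$. A root
lying in $K_b$ lies in $K$, and so equals $x$. Since $\Gal(K_d/K_b)$
restricts isomorphically to $\Gal(K_a/K)$, for $y\in K_b\setminus\{x\}$ we
have
\[
\Norm_{K_d/K_b}(y-x)=P_x(y),\qquad
\Tr_{K_d/K_b}\frac1{y-x}=\frac{P'_x(y)}{P_x(y)}.
\]
The sums in question are therefore the character sums over $K_b$ attached
respectively to
\[
P_xP_{x'}\qquad\text{and}\qquad P'_x/P_x-P'_{x'}/P_{x'}.
\]
If $x\sim x'$, then $P_x=P_{x'}$, and every $y\notin\{x,x'\}$ contributes
$1$. Otherwise $P_x$ and $P_{x'}$ are coprime. In case (a), their product
then has degree $2a$ and has roots of odd multiplicity. In case (b), the
multiplicities are prime to $p$, so the rational function has a simple pole
at each conjugate of $x$ or $x'$, and no other poles. In both cases Weil's
bound applies.
\end{proof}

The set to be detected with these sums is
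\[
S_a=\{x\in K_a: x^p\sim x\}.
\]
It stays bounded as $k$ grows, but its size can be exponential in $a$.

\begin{lemma}\label{lem:special}
We have $S_a\subseteq\FF_{p^a}$, with equality if $fk$ is prime to $a$.
\end{lemma}
\begin{proof}
If $x^p=\sigma^jx$, then iteration gives $x^{p^a}=\sigma^{aj}x=x$. If $fk$ is
prime to $a$, then $\sigma$ generates $\Gal(\FF_{p^a}/\FF_p)$, so some power
of $\sigma$ acts on $\FF_{p^a}\subseteq K_a$ as the $p$-th power map.
\end{proof}

\subsection{A counterexample in three variables}

\begin{theorem}\label{thm:surface}
Let $X$ be the surface over $\FF_q$ given in the coordinates $(x,y,z)$ by
\begin{align*}
z^2&=(y-x)(y-x^p) &&\text{if $p$ is odd},\\
(z^2+z)(y+x)(y+x^2)&=x+x^2 &&\text{if $p=2$}.
\end{align*}
Let $a\geq 3$ be prime to $2f$, let $b>2a$ be prime to $a$, and put
$\bd=(a,b,ab)$. Then $\tau_{\bd}(X)\geq p^a$.
\end{theorem}
\begin{proof}
Suppose first that $p$ is odd. Each $(x,y)\in K_a\times K_b$ gives
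$1+\chi((y-x)(y-x^p))$ values of $z\in K_d$. By Lemma~\ref{lem:test}(a),
\[
N_{\bd}(X,k)=Q^{a+b}+\#S_a\cdot Q^b+O(Q^{a+b/2}).
\]

Suppose next that $p=2$. If $(y+x)(y+x^2)=0$, then $x,y\in K$, so there are
$O(Q)$ such pairs. Of these, $(0,0)$ and $(1,1)$ give $Q^d$ values of $z$
each, and the others give none. Each remaining pair gives
$1+\psi(1/(y-x)-1/(y-x^2))$ values of $z$, for $\psi$ the nontrivial character
of $\FF_2$. By Lemma~\ref{lem:test}(b),
\[
N_{\bd}(X,k)=2Q^d+Q^{a+b}+\#S_a\cdot Q^b+O(Q^{a+b/2}).
\]

In both cases the error is $o(Q^b)$, because $b>2a$. By
Lemma~\ref{lem:special}, the sequence $c(k)=\#S_a$ is bounded and equals
$p^a$ infinitely often. Now apply Lemma~\ref{lem:criterion} with $e=b$.
\end{proof}

\begin{cor}
Over every finite field, Wan's conjecture fails for a surface in $\AAA^3$.
\end{cor}
\begin{proof}
Take $b=2a+1$. Then $d\leq 3a^2$, so $\tau_{\bd}(X)\geq p^{\sqrt{d/3}}$.
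\end{proof}

\section{Exponential growth}
\label{sec:exp}

The sets $S_a$ and $S_b$ together give only $p^{a+b}$ pairs $(x,y)$. In this
chapter, we attach to each pair an equation with finitely many solutions, in
such a way that certain pairs receive $p^{ab-1}$ of them. We then build this
equation into a hypersurface.

\subsection{Shortening the Frobenius cycle}

Call $\theta\in\FF_{p^m}$ \emph{self-dual} (in $\FF_{p^m}$) if
\[
\Tr_{\FF_{p^m}/\FF_p}(\theta\cdot\theta^{p^j})=[\,m\mid j\,]
\qquad (j\geq 0).
\]
This says that the conjugates of $\theta$ form an orthonormal basis for the
trace form. In particular, these $m$ conjugates are distinct, and each of
them is again self-dual. By a theorem of Lempel and Weinberger \cite{lw},
self-dual elements exist whenever $m$ is odd.

\begin{lemma}\label{lem:product}
If $x\in\FF_{p^a}$ and $y\in\FF_{p^b}$ are self-dual, then so is
$xy\in\FF_{p^d}$.
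\end{lemma}
\begin{proof}
Since $\FF_{p^d}=\FF_{p^a}\otimes_{\FF_p}\FF_{p^b}$, the trace of
$xy\cdot(xy)^{p^j}$ is the product of the traces of $x\cdot x^{p^j}$ and
$y\cdot y^{p^j}$, namely $[\,a\mid j\,][\,b\mid j\,]=[\,d\mid j\,]$.
\end{proof}

For any $\theta\in K_d$, define $\Phi_\theta\colon K_d\to K_d$ by
\begin{equation}\label{eq:phi}
\Phi_\theta(w)=w^p+(\theta^p-\theta)\Tr_{K_d/K}(\theta w^p),
\end{equation}
and let $\nu(\theta)$ be its number of fixed points. This map is additive,
and $\Phi_\theta(\lambda w)=\lambda^p\Phi_\theta(w)$ for $\lambda\in K$.

\begin{prop}\label{prop:cycle}
Suppose that $d\geq 3$.
\begin{enumerate}
\item[(a)] For every $k$ and every $\theta\in K_d$, we have
$\nu(\theta)\leq p^d$.
\item[(b)] If $\theta\in\FF_{p^d}$ is self-dual, $fk$ is prime to $d$, and $k$
is divisible by $d-1$, then $\nu(\theta)\geq p^{d-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
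Part (a) is the usual bound for a semilinear map. The fixed points form an
$\FF_p$-vector space. If a basis of it were linearly dependent over $K$, we
could choose a shortest relation, with one coefficient equal to $1$.
Applying $\Phi_\theta$ and subtracting gives a shorter relation, which must be
trivial. Then all the coefficients lie in $\FF_p$, a contradiction. So the
dimension is at most $[K_d:K]=d$.

For (b), put $\theta_j=\theta^{p^j}$. Since $fk$ is prime to $d$, the group
$\Gal(K_d/K)$ restricts isomorphically to $\Gal(\FF_{p^d}/\FF_p)$. Hence
\[
\Tr_{K_d/K}(\theta_i\theta_j)=[\,i\equiv j \bmod d\,],
\]
and in particular $\theta_0,\dots,\theta_{d-1}$ are linearly independent over
$K$. From \eqref{eq:phi} we get $\Phi_\theta(\theta_j)=\theta_{j+1}$ for
$0\leq j\leq d-2$, whereas
\[
\Phi_\theta(\theta_{d-1})=\theta_0+(\theta_1-\theta_0)=\theta_1.
\]
Thus $\Phi_\theta$ permutes $\theta_1,\dots,\theta_{d-1}$ cyclically. As $d-1$
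divides $k$, the field $K$ contains $\FF_{p^{d-1}}$. Each $\lambda$ in this
subfield satisfies $\lambda^{p^d}=\lambda^p$, so the element
\[
\sum_{j=1}^{d-1}\lambda^{p^j}\theta_j
\]
is fixed by $\Phi_\theta$. These $p^{d-1}$ elements are distinct.
\end{proof}

\subsection{The hypersurface}
\label{subsec:hyper}

We use fifteen variables, and let $\bd(a,b)$ be the tuple which assigns
fields to them as follows:
\[
\begin{array}{c|c|c|c|c}
\text{variables} & u,v & x,t_1,t_2,t_3 & y,s_1,s_2,s_3 & w,w',r,r',z\\
\hline
\text{field} & K & K_a & K_b & K_d
\end{array}
\]
The least common multiple of its entries is $d=ab$. Write $\theta$ for the
product $xy$, and put
\begin{align*}
R(x,s)&=\frac1{s-x}-\frac1{s-x^p},\\
H&=w'\bigl(w-w^p-(\theta^p-\theta)u\bigr)+v(\theta w^p-u),\\
G&=H+\sum_{i=1}^3\bigl(R(x,s_i)+R(y,t_i)\bigr),\\
\Delta&=\prod_{i=1}^3(s_i-x)(s_i-x^p)(t_i-y)(t_i-y^p).
\end{align*}
Then $\Delta G$ is a polynomial over $\FF_p$. Let $W\subset\AAA^{15}$ be the
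hypersurface
\begin{equation}\label{eq:W}
z^p-z=r'(r\Delta-1)+r\Delta G.
\end{equation}
It depends only on $p$, and it is smooth, as one sees by differentiating
with respect to $z$.

The variables have the following roles. Summation over the $s_i$ and $t_i$
will confine $x$ to $S_a$ and $y$ to $S_b$, up to a small error. Summation
over $u,v,w,w'$ will count the fixed points of $\Phi_{xy}$. The variables
$r,r'$ serve only to clear denominators.

\subsection{Counting its points}

Say that a pair $(a,b)$ is \emph{admissible} if $a$ and $b$ are coprime to
each other and to $2f$, and
\[
a<b<3a/2,\qquad ab\equiv 1\pmod p.
\]
There are infinitely many such pairs: with $M=2pf$, take any $a>2M$
congruent to $1$ modulo $M$, and take $b=a+M$.

\begin{prop}\label{prop:count}
Let $(a,b)$ be admissible. Put $D=4d+4a+4b+2$ and $e=2d+3a+3b+1$. Then
\[
N_{\bd(a,b)}(W,k)=Q^D+(c(k)+o(1))Q^e,\qquad
c(k)=(p-1)\sum_{x\in S_a}\sum_{y\in S_b}\nu(xy).
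\]
\end{prop}
\begin{proof}
For $\xi\in K_d$, the number of $z\in K_d$ with $z^p-z=\xi$ is
$\sum_\psi\psi(\xi)$, the sum being over the $p$ additive characters of
$\FF_p$. Apply this to the right side of \eqref{eq:W}, and sum over the other
fourteen variables. The trivial character contributes $Q^D$. We now fix a
nontrivial $\psi$ and compute its contribution.

The sum over $r'$ gives $Q^d[r\Delta=1]$. Hence the sum over $r$ and $r'$
gives $Q^d\psi(G)$ if $\Delta\neq 0$, and zero otherwise.

Next we sum $\psi(H)$ over $u,v,w,w'$, none of which occurs in $\Delta$ or in
$G-H$. The sum over $w'\in K_d$ gives
\[
Q^d\,[\,w=w^p+(\theta^p-\theta)u\,].
\]
Since $d\equiv 1\pmod p$, we have $\Tr_{K_d/K}(u)=u$ for $u\in K$. The sum
over $v\in K$ therefore gives
\[
Q\,[\,u=\Tr_{K_d/K}(\theta w^p)\,].
\]
The number of pairs $(u,w)$ satisfying both conditions is $\nu(\theta)$. So
the contribution of $\psi$ is exactly
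\begin{equation}\label{eq:contribution}
Q^{2d+1}\sum_{x\in K_a}\sum_{y\in K_b}C_b(x)^3\,C_a(y)^3\,\nu(xy),
\end{equation}
where
\[
C_b(x)=\sum_{s\in K_b\setminus\{x,x^p\}}\psi(R(x,s)),\qquad
C_a(y)=\sum_{t\in K_a\setminus\{y,y^p\}}\psi(R(y,t)).
\]

Neither $a$ nor $b$ is divisible by $p$, so Lemma~\ref{lem:test}(b) applies
to both of these sums. Since $\#S_a$ and $\#S_b$ are bounded by
Lemma~\ref{lem:special}, we obtain
\begin{align*}
\sum_{x\in K_a}\bigl|C_b(x)^3-[x\in S_a]Q^{3b}\bigr|
&=O(Q^{5b/2}+Q^{a+3b/2})=o(Q^{3b}),\\
\sum_{y\in K_b}\bigl|C_a(y)^3-[y\in S_b]Q^{3a}\bigr|
&=O(Q^{5a/2}+Q^{b+3a/2})=o(Q^{3a});
\end{align*}
here we used $a<b<3a/2$. Finally, $0\leq\nu(xy)\leq p^d$ for all $x,y$ by
Proposition~\ref{prop:cycle}(a). Hence \eqref{eq:contribution} equals
\[
Q^{2d+1+3a+3b}\Bigl(\sum_{x\in S_a}\sum_{y\in S_b}\nu(xy)+o(1)\Bigr).
\]
Adding over the $p-1$ nontrivial characters proves the claim.
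\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $W$ be the hypersurface \eqref{eq:W}, viewed over $\FF_q$. For every
admissible pair $(a,b)$, with $d=ab$, we have
\[
\tau_{\bd(a,b)}(W)\geq (p-1)\,d\,p^{d-1}\geq p^d.
\]
\end{theorem}
\begin{proof}
In Proposition~\ref{prop:count} we have $D>e$, and $c(k)$ is bounded by
Lemma~\ref{lem:special} and Proposition~\ref{prop:cycle}(a). By
Lemma~\ref{lem:criterion}, it is enough to show that
$c(k)\geq(p-1)dp^{d-1}$ for infinitely many $k$.

Let $k$ be divisible by $d-1$ and prime to $d$; any positive power of $d-1$
will do. Then $fk$ is prime to $d$, so $S_a=\FF_{p^a}$ and $S_b=\FF_{p^b}$.
Since $a$ and $b$ are odd, these fields contain at least $a$ and $b$
self-dual elements, respectively. For each of the resulting $ab=d$ pairs
$(x,y)$, Lemma~\ref{lem:product} and Proposition~\ref{prop:cycle}(b) give
$\nu(xy)\geq p^{d-1}$. All other terms in $c(k)$ are nonnegative, so we are
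done.
\end{proof}

Together with Proposition~\ref{prop:upper}, this determines the largest
possible order of growth.

\begin{cor}
Over any finite field, the quantity
\[
\limsup_{d\to\infty}\ \max_{\lcm(\bd)=d}\ \tau_{\bd}(X)^{1/d}
\]
is finite for every $X$, and is at least $p$ for $X=W$.
\end{cor}

\section{An example over the integers}
\label{sec:integral}

The equations used so far involve $x^p$, so their degrees grow with the
characteristic. What we needed from the map $x\mapsto x^p$ in
Chapter~\ref{sec:conj}, however, was only a large supply of periodic points
which it carries to their own Galois conjugates. In this chapter we obtain
such points from duplication on elliptic curves. We assume throughout that
$p$ is odd.

\subsection{Duplication in the Legendre family}

For $t\neq 0,1$, let $E_t$ be the elliptic curve $Y^2=x(x-1)(x-t)$. Put
\[
A(t,x)=4x(x-1)(x-t),\qquad B(t,x)=(x^2-t)^2.
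\]
Then $\lambda_t(x)=B(t,x)/A(t,x)$ is a rational function of degree $4$ in
$x$, and the duplication formula reads $x(2P)=\lambda_t(x(P))$. For
$t\in K\setminus\{0,1\}$, put
\[
n(t)=\#\{x\in K_a: A(t,x)\neq 0,\ \lambda_t(x)\sim x\}.
\]

We will use the fact that for $m$ prime to $2p$, the geometric monodromy
group $\Gamma$ of the $m$-torsion in this family is $\SL_2(\ZZ/m\ZZ)$. This
follows from Igusa's theorem \cite{igusa} that for $p\nmid N$, the modular
function field of level $N$ has Galois group $\SL_2(\ZZ/N\ZZ)/\{\pm1\}$ over
$\overline{\FF}_p(j)$. Indeed, $\overline{\FF}_p(t)$ is the field of level
$2$, so taking $N=2m$ shows that $\pm\Gamma=\SL_2(\ZZ/m\ZZ)$. Then $\Gamma$
contains one of the matrices
$\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and hence
also its square $-1$.

\begin{lemma}\label{lem:legendre}
Let $a\geq 3$ be odd, with $p\nmid 2^a-1$. Then the sequence
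\[
c(k)=\frac1Q\sum_{t\in K\setminus\{0,1\}}n(t)^2
\]
satisfies $\limsup_{k\to\infty}c(k)\geq 2^a-2$. Moreover,
$n(t)\leq 4^a+1$ for all $k$ and $t$.
\end{lemma}
\begin{proof}
For $t\in K$, the map $\lambda_t$ commutes with $\sigma$. So if $x\in K_a$
and $\lambda_t(x)=\sigma^jx$, then $x$ is fixed by the $a$-th iterate of
$\lambda_t$. That iterate has degree $4^a$, whence $n(t)\leq 4^a+1$.

Put $m=2^a-1$, which is prime to $6p$, and restrict to the infinitely many
$k$ with $Q\equiv 1\pmod m$. By the Weil pairing, the arithmetic monodromy
group of the $m$-torsion over $K$ is then contained in $\SL_2(\ZZ/m\ZZ)$, and
so equals the geometric one. Let $g$ be the diagonal matrix with entries $2$
and $2^{-1}$. The difference of these entries is a unit modulo $m$, so the
centralizer of $g$ in $\SL_2(\ZZ/m\ZZ)$ is the diagonal subgroup, of order
$\varphi(m)$. By the Chebotarev density theorem for function fields
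\cite[\S6.4]{fj}, the number of $t\in K\setminus\{0,1\}$ whose Frobenius
class is that of $g$ is $Q/\varphi(m)+O(Q^{1/2})$.

For such a $t$, the group $E_t[m]$ is the direct sum of two cyclic groups of
order $m$, on which $\sigma$ acts by $2$ and by $2^{-1}$. Let $P$ be one of
the $2(m-1)$ nonzero points in these two subgroups. Since
$2^a\equiv 1\pmod m$, we have $x(P)\in K_a$. Since $P$ has odd order,
$A(t,x(P))\neq 0$. Finally,
\[
\lambda_t(x(P))=x(2P)=\sigma^{\pm1}x(P).
\]
These points have $m-1$ distinct $x$-coordinates, so $n(t)\geq m-1$.
Therefore
\[
\limsup_{k\to\infty}c(k)\geq\frac{(m-1)^2}{\varphi(m)}\geq m-1=2^a-2.
\qedhere
\]
\end{proof}

\subsection{Failure in every odd characteristic}

Define $h\in\ZZ[t,x,y]$ by
\[
h(t,x,y)=(y-x)\,A(t,x)\,\bigl(A(t,x)y-B(t,x)\bigr).
\]

\begin{theorem}\label{thm:integral}
Let $V\subset\AAA^6_{\ZZ}$ be the hypersurface given in the coordinates
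$(t,x_1,x_2,y_1,y_2,z)$ by
\[
z^2=t^2(t-1)^2\,h(t,x_1,y_1)\,h(t,x_2,y_2).
\]
Let $q$ be a power of an odd prime $p$. Let $a\geq 3$ be odd with
$p\nmid 2^a-1$, let $b>2a$ be prime to $a$, and put $\bd=(1,a,a,b,b,ab)$. Then
\[
\tau_{\bd}(V_{\FF_q})\geq 2^a-2.
\]
In particular, Wan's conjecture fails for $V_{\FF_q}$ for every odd $q$.
\end{theorem}
\begin{proof}
Counting the values of $z$ by means of $\chi$, we find
\[
N_{\bd}(V_{\FF_q},k)=Q^{1+2a+2b}+\sum_{t\in K\setminus\{0,1\}}
\Bigl(\sum_{x\in K_a}\sum_{y\in K_b}\chi(h(t,x,y))\Bigr)^2.
\]
If $A(t,x)=0$, then $h(t,x,y)=0$. Otherwise
$h(t,x,y)=A(t,x)^2(y-x)(y-\lambda_t(x))$. By Lemma~\ref{lem:test}(a), the
double sum in parentheses is therefore $n(t)Q^b+O(Q^{a+b/2})$. Since $b>2a$
and $n(t)$ is bounded, it follows that
\[
N_{\bd}(V_{\FF_q},k)=Q^{1+2a+2b}+(c(k)+o(1))Q^{2b+1},
\]
where $c(k)$ is the bounded sequence of Lemma~\ref{lem:legendre}. The
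inequality now follows from Lemma~\ref{lem:criterion}.

For the last assertion, note that a prime $a$ with $p\mid 2^a-1$ must equal
the order of $2$ modulo $p$. So we may take $a$ to be any sufficiently large
prime and $b=2a+1$, which gives
$\tau_{\bd}(V_{\FF_q})\geq 2^{\sqrt{d/3}}-2$.
\end{proof}

\end{document}
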